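\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A complete functional representation of the Ablowitz-Ladik hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ablowitz-Ladik hierarchy (ALH), with its positive and negative flows
together and without boundary conditions, is written as one scalar
difference-functional equation for a two-index family of tau-functions.
This representation is proved to be complete. Its Taylor coefficients span
all bilinear identities of the hierarchy and generate the ideal of all its
polynomial differential-difference identities. The ideal is prime, and an
explicit basis of the quotient ring is constructed and counted in every
degree. In degree two this gives the classification of Hirota's polynomials
of the ALH.
\end{abstract}

\section{Introduction.}

The equations of an integrable hierarchy can be collected into a few
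functional relations for its tau-functions, from which they are recovered
by series expansion. Two things may be asked of such a representation. It
should be \emph{equivalent} to the hierarchy, i.e., have the same solutions.
It may also be \emph{complete}: every polynomial identity among the
tau-functions and their derivatives follows from the coefficients of the
expansion, with no division and no integration. The model is the
Kadomtsev-Petviashvili (KP) hierarchy, whose bilinear identity expands into
the Pl\"ucker relations \cite{Sato}. For the KdV and related reductions the
bilinear equations were counted in \cite{DJKM}. These hierarchies, like the
AKNS one, describe orbits of highest weight vectors, and such orbits are
known to be defined by quadrics \cite{KP,KW}.

The Ablowitz-Ladik hierarchy (ALH) \cite{AL} has two coupled sets of flows,
`positive' and `negative'. Vekslerchik \cite{V1} represented it, under zero
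boundary conditions, by six functional equations, three for each set. He
asked for a representation containing both sets at once, and pointed to the
problem of classifying Hirota's polynomials. Later he removed the boundary
conditions and derived Fay identities \cite{V2}, and extended the three
tau-functions to a two-index family \cite{V3}. The ALH has also been
identified as a reduction of the 2D Toda hierarchy \cite{AvM,BCR} and of its
two-component version \cite{Sad}, and tau-functions of arbitrary solutions
were constructed in \cite{CY}. To my knowledge, none of these works
determines all the identities, even all the bilinear ones. The six equations
are far from doing so. They are unchanged when all tau-functions are
multiplied by an arbitrary function of the times, so by themselves they do
not imply even the bilinear KP equation.

In this paper I give one equation which is equivalent to the whole ALH and
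prove that it is complete. After recalling the known equations (section
\ref{sec-ALH}), I derive it from the Toeplitz solutions (section
\ref{sec-T}) and use the same solutions to construct linearly independent
monomials in the tau-functions (section \ref{sec-St}). The theorem is stated
and proved in section \ref{sec-Main}, and Hirota's polynomials are listed in
section \ref{sec-H}.

The new results are the completeness, the basis and its enumeration. The
equation itself is of a familiar type. It has the form of the integrand of
the two-component Toda bilinear identity \cite{UT,TZ}, and the operator
$\gamma(z)$ of section \ref{sec-Main} was used, for one set of times, in
\cite{GL}. Leading terms of minors are used as in the work of Conca
\cite{Conca} and Nam \cite{Nam} on finite Hankel matrices, sorting is taken
from Sturmfels \cite{St}, and the semi-infinite limit is modelled on that of
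Feigin and Stoyanovsky \cite{FS}.

\section{Functional equations of the ALH.} \label{sec-ALH}

The times are $t=(t_1,t_2,\dots)$ and $\bar t=(\bar t_1,\bar t_2,\dots)$.
They are related to those of \cite{V1} by $t_k=-iz_k$, $\bar t_k=i\bar z_k$,
and are treated as independent. All functions are formal power series in
$t,\bar t$ with complex coefficients. I write
$\partial_k=\partial/\partial t_k$, $\bar\partial_k=\partial/\partial\bar t_k$,
\[
[\delta]=\Big(\delta,\frac{\delta^2}{2},\frac{\delta^3}{3},\dots\Big),\qquad
\xi(t,z)=\sum_{k\ge1}t_kz^k,\qquad
\theta=\theta(t,\bar t)=\sum_{k\ge1}k\,t_k\bar t_k ,
\]
and $\hat f=f(t+[\delta],\bar t)=e^{\partial(\delta)}f$, where
$\partial(\delta)=\sum_k\delta^k\partial_k/k$.

By \cite[(3.21), (3.22), (3.29), (3.30)]{V2}, the positive part of the ALH is
equivalent, for any boundary conditions, to
\begin{equation}
\hat q_n-q_n=\delta\,(1-\hat q_nr_n)\,\hat q_{n+1},\qquad
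r_n-\hat r_n=\delta\,(1-\hat q_nr_n)\,r_{n-1},
\label{alh}
\end{equation}
and the negative part to the same equations with $t\leftrightarrow\bar t$,
$q\leftrightarrow r$. I take this as the definition of the ALH, and assume
that $p_n=1-q_nr_n$ does not vanish at the origin.

Iteration of (\ref{alh}) gives $\hat q_n,\hat r_n$ as series in $\delta$ whose
coefficients are polynomials in the $q_m,r_m$. The coefficient of $\delta^k$
in $\hat f$ is $\partial_kf/k$ plus terms containing only
$\partial_1,\dots,\partial_{k-1}$. By induction on $k$, every $\partial_kq_n$
and $\partial_kr_n$ is a polynomial in the $q_m,r_m$, and the same holds for
$\bar\partial_k$. In particular, a solution is determined by its values at
the origin.

In terms of $q_n=\sigma_n/\tau_n$, $r_n=\rho_n/\tau_n$ the six equations of
\cite{V1} are
\begin{align}
\hat\sigma_n\tau_n-\sigma_n\hat\tau_n&=\delta\,\hat\sigma_{n+1}\tau_{n-1},
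\label{six1}\\
\rho_n\hat\tau_n-\hat\rho_n\tau_n&=\delta\,\hat\tau_{n+1}\rho_{n-1},
\label{six2}\\
\hat\tau_n\tau_n-\hat\sigma_n\rho_n&=\hat\tau_{n+1}\tau_{n-1}
\label{six3}
\end{align}
and their conjugates under $t\leftrightarrow\bar t$,
$\sigma\leftrightarrow\rho$. At $\delta=0$ the last one reads
$p_n=\tau_{n+1}\tau_{n-1}/(\tau_n)^2$. As in \cite{V3}, I regard these
functions as three rows of a \emph{table} $\tau_n^s$, $(n,s)\in\mathbb Z^2$:
\[
\tau_n=\tau_n^0,\qquad \sigma_n=\tau_n^1,\qquad \rho_n=\tau_n^{-1}.
\]

\section{Toeplitz solutions.} \label{sec-T}

Let $h_j$, $j\in\mathbb Z$, be arbitrary constants, and let $\mathcal L$ be
the linear functional with $\mathcal L(x^j)=h_j$. Put
$g(x)=e^{\xi(t,x)+\xi(\bar t,1/x)}$ and consider the Toeplitz determinants
(cf.\ \cite{AvM})
\begin{equation}
T_n^s=(-1)^{ns}\det\big[\mathcal L\big(x^{s+i-j}g(x)\big)\big]_{i,j=1}^n,
\qquad \tau_n^s=e^{-\theta}\,T_n^s,
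\label{toep}
\end{equation}
with $T_0^s=1$ and $T_n^s=0$ for $n<0$.

Each Taylor coefficient of (\ref{toep}) contains finitely many $h_j$. To prove
an identity between such coefficients one may therefore assume that
$\mathcal L(f)=\sum_i\omega_if(x_i)$ is a finite sum with distinct
$x_i\ne0$. The Cauchy-Binet formula then gives $T_n^s=W_n^s[1]$, where
\begin{equation}
W_n^s[f]=\sum_{|I|=n}\ \prod_{i,j\in I,\ i\ne j}\Big(1-\frac{x_i}{x_j}\Big)
\prod_{i\in I}\omega_i\,g(x_i)\,(-x_i)^sf(x_i).
\label{W}
\end{equation}
Put $P_n^s(z)=W_n^s[1-x/z]$ and $Q_n^s(z)=W_n^s[(1-x/z)^{-1}]$. Since
$1-x/z=(-x/z)(1-z/x)$, their expansions are
\[
\begin{array}{lll}
z\to\infty: & P_n^s=T_n^s(t-[z^{-1}],\bar t), & Q_n^s=T_n^s(t+[z^{-1}],\bar t),\\[1mm]
z\to0: & P_n^s=z^{-n}\,T_n^{s+1}(t,\bar t-[z]), & Q_n^s=z^{n}\,T_n^{s-1}(t,\bar t+[z]).
\end{array}
\]
Collecting in (\ref{W}) the subsets that contain $i$, one finds
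\[
\operatorname*{res}_{z=x_i}Q_{n+1}^{s+1}(z)
=(-1)^{s+1}\omega_i\,g(x_i)\,x_i^{n+s+2}P_n^s(x_i).
\]
Let a prime on $g,P,Q$ refer to a second set of times $t',\bar t'$, and put
$\epsilon=(-1)^{s+s'}$. In the combination
\[
z^{s-n'}g(z)\,P_n^s(z)\,Q'^{\,s'+1}_{n'+1}(z)
-\epsilon\,z^{s'-n}g'(z)\,Q_{n+1}^{s+1}(z)\,P'^{\,s'}_{n'}(z)
\]
the residues at every $x_i$ cancel. So its Taylor coefficients are Laurent
polynomials in $z$, and its expansions at $\infty$ and at $0$ coincide.
Dividing them by $g'(z)e^{\theta(t,\bar t)+\theta(t',\bar t')}$ one obtains
\begin{equation}
\begin{aligned}
&e_+\,z^{s-n'}\,\tau_n^s(t-[z^{-1}],\bar t)\;\tau_{n'+1}^{s'+1}(t'+[z^{-1}],\bar t')\\
&\qquad-\epsilon\,e_-\,z^{s'-n}\,\tau_{n+1}^{s+1}(t+[z^{-1}],\bar t)\;\tau_{n'}^{s'}(t'-[z^{-1}],\bar t')\\
={}&e_-\,z^{s-n+1}\,\tau_n^{s+1}(t,\bar t-[z])\;\tau_{n'+1}^{s'}(t',\bar t'+[z])\\
&\qquad-\epsilon\,e_+\,z^{s'-n'+1}\,\tau_{n+1}^{s}(t,\bar t+[z])\;\tau_{n'}^{s'+1}(t',\bar t'-[z])
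\end{aligned}
\label{M}
\end{equation}
for all integers $n,s,n',s'$, where
\[
e_+=e^{\xi(t-t',z)},\qquad e_-=e^{\xi(\bar t-\bar t',1/z)} .
\]

From now on (\ref{M}) is regarded as an equation for an unknown table. Its
\emph{coefficients} are those of the monomials in
$z^{\pm1},t,\bar t,t',\bar t'$ in the difference of the two sides. Each of
them is a finite quadratic form in the Taylor coefficients of the table.

Equation (\ref{M}) is invariant under translations of $n$ and of the times,
and under the gauge transformations
\begin{equation}
\tau_n^s\to C_0\,C_1^{\,n}\exp\Big\{\sum_k(\kappa_kt_k+\bar\kappa_k\bar t_k)\Big\}\,\tau_n^s,
\qquad C_0C_1\neq0 .
\label{gauge}
\end{equation}
It has two more symmetries, both involutions:
\begin{align}
\tau_n^s(t,\bar t)&\to\tau_n^{-s}(\bar t,t),
\label{conj}\\
\tau_n^s(t,\bar t)&\to(-1)^{ns}e^{-\theta}\,\tau_s^n(t,-\bar t).
\label{transp}
\end{align}
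After the renaming $z\to1/z$, $s\to-s-1$, $s'\to-s'-1$, the first of them
interchanges the two sides of (\ref{M}), up to a common power of $z$.
Substitution of the second gives (\ref{M}) with $n\leftrightarrow s$,
$n'\leftrightarrow s'$ and with the signs of $\bar t,\bar t'$ reversed,
multiplied by
$\pm z^{s+s'-n-n'}e_-\,e^{-\theta(t,\bar t)-\theta(t',\bar t')}$. Here the two
terms on the right change places.

Three specializations of (\ref{M}) will be needed. In all of them I put
$n'=n-1$ and multiply by $z^{n-1}$, so that the four powers of $z$ become
$z^s$, $z^{s'-1}$, $z^s$, $z^{s'+1}$. In the results the primes on the times
are dropped.

First, let $t=t'+[\delta]$, $\bar t=\bar t'$. Then $e_+=(1-\delta z)^{-1}$ and
$e_-=1$. Multiply by $1-\delta z$ and take the coefficient of $z^s$. For
$(s,s')=(0,0)$, $(-1,-1)$ and $(0,-1)$ this gives (\ref{six1}), (\ref{six2})
and (\ref{six3}) respectively. The conjugate equations follow by
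(\ref{conj}).

Second, let $(s,s')=(0,-1)$, $t=t'+[\delta]+[\eta]$, $\bar t=\bar t'$, and
multiply by $(1-\delta z)(1-\eta z)$. The left side becomes a power series in
$1/z$ and the right side a power series in $z$, so both are independent of
$z$. Comparing the values of the left side at $1/z=0$ and $1/z=\delta$ one gets
\begin{equation}
\tau_n(t+[\delta],\bar t)\,\tau_n(t+[\eta],\bar t)
=\tau_n^{*}\tau_n+\delta\eta\,\sigma_{n+1}^{*}\rho_{n-1},
\qquad f^*=f(t+[\delta]+[\eta],\bar t).
\label{fay1}
\end{equation}

Third, let $(s,s')=(0,-1)$, $t=t'+[\delta]$, $\bar t=\bar t'+[\eta]$, and
multiply by $(1-\delta z)(1-\eta/z)$. Now both sides are polynomials of degree
at most one in $1/z$. Read the constant term from the left side and the
coefficient of $1/z$ from the right side, and then put $1/z=\delta$ on the
left. This gives
\begin{equation}
(1-\delta\eta)\,\tau_n(t+[\delta],\bar t)\,\tau_n(t,\bar t+[\eta])
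=\tau_n^{*}\tau_n-\delta\eta\,\tau_{n+1}^{*}\tau_{n-1},
\label{fay2}
\end{equation}
where this time $f^*=f(t+[\delta],\bar t+[\eta])$. Formulae (\ref{fay1}) and
(\ref{fay2}) are Fay identities of the kind known for the ALH \cite{V2} and
for the Toda hierarchy.

\section{Standard monomials.} \label{sec-St}

Let $R$ be the polynomial ring over $\mathbb C$ whose variables are the Taylor
coefficients of all $\tau_n^s$. Equivalently, $R$ is the ring of polynomial
expressions in the $\tau_n^s$ and their derivatives. Let $J\subset R$ be the
ideal generated by the coefficients of (\ref{M}). By translation invariance,
$J$ is closed under $\partial_k$ and $\bar\partial_k$. It is also preserved by
the automorphisms (\ref{conj}) and (\ref{transp}).

Define generators $X=X(n,s,\lambda,\mu)$ of $R$ by the expansion in Schur
polynomials
\[
e^{\theta}\tau_n^s=\sum_{\lambda,\mu}X(n,s,\lambda,\mu)\,\chi_\lambda(t)\chi_\mu(\bar t).
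\]
Give $X$ the charges $a=n+s$, $\bar a=n-s$ and the weights
$E=|\lambda|+a^2/4$, $\bar E=|\mu|+\bar a^2/4$. For a monomial these are added
over the factors. Its total charges are written $A=N+S$ and $\bar A=N-S$,
where $N=\sum n$, $S=\sum s$. Let $R_k(A,\bar A;E,\bar E)$ be the span of the
monomials of degree $k$ with the given charges and with weights at most
$E,\bar E$. This space is finite-dimensional.

Set $\deg t_k=\deg\bar t_k=k$. Multiplication by a power of $e^{\theta}$
changes a Taylor coefficient only by coefficients of lower degree in both sets
of times. Hence the $X$ are free generators, and $R_k(A,\bar A;E,\bar E)$ is
unchanged if $e^\theta$ is replaced by any power of it.

Substitution of the table (\ref{toep}), with $n$ replaced by $m=n+L$, defines
a homomorphism $\phi_L:R\to\mathbb C[h_j:j\in\mathbb Z]$ with $\phi_L(J)=0$.
For large $L$, formula (\ref{W}) and the Cauchy identity give
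\[
\phi_L(X)=\pm\det\big[h_{s+\lambda_i-i-\mu_j+j}\big]_{i,j=1}^m .
\]
Order the monomials in the $h_j$ lexicographically, with $h_{j+1}>h_j$. The
largest index occurs only in the upper right corner of the matrix. By
induction the leading monomial of $\phi_L(X)$ is the product along the
antidiagonal, whose indices form the set
\[
C_L(X)=\{\,s+m+1-2i+\lambda_i-\mu_{m+1-i}\ :\ 1\le i\le m\,\}.
\]
This is a \emph{chain}, i.e., its entries differ by at least 2. Except near its
two ends it is a progression with step 2. Read from the top it is
$L+\alpha_1,L+\alpha_2,\dots$, and from the bottom it is
$-L-\bar\alpha_1,-L-\bar\alpha_2,\dots$, where
\[
\alpha_i=a+1-2i+\lambda_i,\qquad
\bar\alpha_i=\bar a+1-2i+\mu_i\qquad(i\ge1).
\]

Take a monomial of degree $k$ and merge the chains of its factors into one
sequence $b_1\ge b_2\ge\dots$. Among any $k+1$ entries two come from the same
chain, so $b_i-b_{i+k}\ge2$, with equality away from the ends. Therefore each
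of the sets $\{b_j,b_{j+k},b_{j+2k},\dots\}$, $1\le j\le k$, is the chain
$C_L(X_j)$ of a generator $X_j$. Passing from $L$ to $L+1$ moves the two ends
apart and inserts $k$ entries in the middle, so it does not change the $X_j$.
I call $X_1\cdots X_k$ the \emph{sorted form} of the monomial. A monomial is
\emph{standard} if it equals its sorted form. The chains of a standard
monomial differ in length by at most one, and hence so do the indices $n$ of
its factors.

Consider finitely many standard monomials, and let $L$ be large. The leading
monomial of the image of any one of them has degree $kL+N$, which determines
$k$. Its indices then determine the $k$ chains, and these determine the
generators. Thus
\begin{equation}
\parbox{0.85\textwidth}{\it for all large $L$, the images under $\phi_L$ of
finitely many distinct standard monomials have distinct leading monomials.}
\label{indep}
\end{equation}
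In particular, standard monomials are linearly independent modulo $J$.

To count them, call an infinite nonincreasing sequence of integers
\emph{admissible} if $\alpha_i-\alpha_{i+k}\ge2$ for all $i$, with equality
for large $i$. Far enough down, every even value occurs $\ell$ times and every
odd value $k-\ell$ times. Call $\ell$ the \emph{type} of the sequence.

Merging the sequences $\alpha$ of the factors of a monomial, and separately
the sequences $\bar\alpha$, gives two admissible sequences. They have the same
type, namely the number of factors with odd $a$, and they determine the sorted
form. Conversely, any two admissible sequences of the same type arise in this
way: split each of them into $k$ sequences according to the residue of $i$
modulo $k$, and match the pieces so that their charges have equal parity. So
standard monomials of degree $k$ correspond one to one to pairs of admissible
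sequences of equal type.

For a large integer $K$, keep the entries $\alpha_i\ge-2K$ and add $2K+1$ to
each. For one generator this gives a partition with $m=K+\lceil a/2\rceil$
parts. Its size is $|\lambda|+m^2$ for odd $a$ and $|\lambda|+m^2+m$ for even
$a$. For a monomial it therefore gives a partition $\pi$ with $M$ parts, where
\begin{equation}
M=kK+\frac{A+\ell}{2},\qquad
|\pi|=E+k\big(K+\tfrac12\big)^2+A\big(K+\tfrac12\big)-\frac{k-\ell}{4}.
\label{size}
\end{equation}
Hence $A$ and $E$ depend only on the merged sequence, and sorting preserves
charges and weights.

The sequences of type $\ell$ whose multiplicities are already periodic below
$-2K$ correspond in this way exactly to the partitions with
$\pi_i-\pi_{i+k}\ge2$ and at most $\ell$ parts equal to 1. Formulae
(\ref{size}) hold for all of them, because the step $K\to K+1$ changes both
sides equally. By a theorem of Andrews \cite{An}, the generating function
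$\sum w^{|\pi|}$ of such partitions with $M$ parts is
\[
\sum_{\substack{m_1\ge\dots\ge m_k\ge0\\ m_1+\dots+m_k=M}}
\frac{w^{\,m_1^2+\dots+m_k^2+m_{\ell+1}+\dots+m_k}}
{(w)_{m_1-m_2}\cdots(w)_{m_{k-1}-m_k}\,(w)_{m_k}},
\qquad (w)_d=\prod_{j=1}^d(1-w^j).
\]
Put $m_i=K+\lceil a_i/2\rceil$, with $a_i$ odd for $i\le\ell$ and even for
$i>\ell$, use (\ref{size}), and let $K\to\infty$. The admissible sequences of
type $\ell$ and charge $A$ are then counted, by weight, by
\[
Z_{k,\ell,A}(w)=\frac1{(w)_\infty}\sum
\frac{w^{(a_1^2+\dots+a_k^2)/4}}{(w)_{d_1}\cdots(w)_{d_{k-1}}},
\qquad d_i=\Big\lceil\frac{a_i}2\Big\rceil-\Big\lceil\frac{a_{i+1}}2\Big\rceil .
\]
The sum is over the $a_i$ of the stated parities with $\sum a_i=A$ and all
$d_i\ge0$. Consequently, the generating function $\sum w^E\bar w^{\bar E}$ of
the standard monomials of degree $k$ and charges $A,\bar A$ is
\begin{equation}
\sum_{\ell=0}^kZ_{k,\ell,A}(w)\,Z_{k,\ell,\bar A}(\bar w).
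\label{hilb}
\end{equation}

For $k=2$ define $I_0$, $I_1$, $I_*$ by
\[
I_0\pm I_1=\prod_{j\ge1}\big(1\pm w^{j-1/2}\big),\qquad
I_*=w^{1/8}\prod_{j\ge1}(1+w^j),
\]
and use Euler's identity
$\sum_dx^dw^{d(d-1)/2}/(w)_d=\prod_{j\ge0}(1+xw^j)$. If $\ell=0$ or $2$, then
$a_{1,2}=A/2\pm d_1$, where $d_1$ has the parity $\varepsilon$ of
$(A+\ell)/2$. Hence $Z_{2,\ell,A}=w^{A^2/8}I_\varepsilon/(w)_\infty$. If
$\ell=1$, then $a_{1,2}=A/2\pm(d_1-\frac12)$, where $d_1$ again has a fixed
parity. Hence $Z_{2,1,A}=w^{A^2/8}I_*/(w)_\infty$. So for $k=2$ the series
(\ref{hilb}) equals
\begin{equation}
\frac{w^{A^2/8}\,\bar w^{\bar A^2/8}}{(w)_\infty(\bar w)_\infty}\,Y,\qquad
Y=\begin{cases}
I_0(w)I_0(\bar w)+I_1(w)I_1(\bar w), & N,S\text{ even},\\
I_0(w)I_1(\bar w)+I_1(w)I_0(\bar w), & N,S\text{ odd},\\
I_*(w)I_*(\bar w), & N+S\text{ odd}.
\end{cases}
\label{count}
\end{equation}

\section{The main result.} \label{sec-Main}

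Call a table \emph{regular} if it solves (\ref{M}) and no $\tau_n$ vanishes at
the origin. An \emph{identity} is an element of $R$ which vanishes on all
regular tables.

\medskip\noindent{\bf Theorem.}
{\it
\begin{enumerate}
\item[(a)] For every regular table, $q_n=\sigma_n/\tau_n$ and
$r_n=\rho_n/\tau_n$ solve the ALH. Every solution of the ALH with
$p_n(0)\ne0$ for all $n$ comes from a regular table, which is unique up to
(\ref{gauge}).
\item[(b)] The identities are exactly the elements of $J$, and $J$ is prime.
In particular, every bilinear identity is a finite linear combination of
coefficients of (\ref{M}).
\item[(c)] The standard monomials form a basis of $R/J$. Those in
$R_k(A,\bar A;E,\bar E)$ form a basis of the image of that space, and they are
counted by (\ref{hilb}).
\item[(d)] For any interval $\Sigma\subset\mathbb Z$, the identities involving
only the rows $s\in\Sigma$ are generated by the bilinear identities involving
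only these rows. This applies to the triple $\tau_n,\sigma_n,\rho_n$ and to
the $\tau_n$ alone.
\end{enumerate}}

I prove (c) first, beginning with degree two. Fix $N$ and $S$, put
$\tilde\tau=e^{\theta/2}\tau$, and set
\[
F_{c,\bar c}(y,\bar y)=\tilde\tau_n^s(t+y,\bar t+\bar y)\,
\tilde\tau_{N-n}^{S-s}(t-y,\bar t-\bar y),
\]
where $c=n+s-A/2$ and $\bar c=n-s-\bar A/2$. The labels $c,\bar c$ run over
$\mathbb Z+A/2$, subject to $c+\bar c\equiv N \pmod 2$. Define
\begin{equation}
\begin{aligned}
(\gamma(z)F)_c(y)={}&z^{c-1/2}e^{\xi(y,z)}F_{c-1}(y-[z^{-1}])\\
&+(-1)^Sz^{-c-1/2}e^{-\xi(y,z)}F_{c+1}(y+[z^{-1}]),
\end{aligned}
\label{gamma}
\end{equation}
and let $\bar\gamma$ be the same operator acting on $\bar c,\bar y$.

Take (\ref{M}) with $n+n'+1=N$ and $s+s'+1=S$, at the times $t\pm y$,
$\bar t\pm\bar y$, and pass from $\tau$ to $\tilde\tau$. Apart from a common
factor, this multiplies its four terms by $e_-^{1/2}$, $e_-^{-1/2}$,
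$e_+^{1/2}$, $e_+^{-1/2}$. After division by $(e_+e_-)^{1/2}z^{(S-N+1)/2}$ the
equation becomes
\begin{equation}
\gamma(z)F=\bar\gamma(1/z)F .
\label{Mgamma}
\end{equation}
All factors removed are invertible, so the coefficients of (\ref{Mgamma}) span
the same space as the corresponding coefficients of (\ref{M}).

I now use the boson-fermion correspondence \cite{JM} in the following form. Let
$\mathcal F$ have the basis $|c,\lambda\rangle$, which stands for
$\chi_\lambda(y)$ in the component $c$. Label this vector by the set
$\{c+\lambda_i-i+\frac12\}_{i\ge1}$ and give it the weight $c^2/2+|\lambda|$.
Let $\psi_\nu$ add $\nu$ to the set and $\psi_\nu^*$ remove it, with the sign
$(-1)^j$, where $j$ is the number of entries greater than $\nu$. The result is
zero if the operation is impossible. Then the two terms of (\ref{gamma}) are
$\sum\psi_\nu z^\nu$ and $(-1)^S\sum\psi_\nu^*z^{-\nu}$. Hence
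$\gamma(z)=\sum\gamma_\nu z^\nu$, with $\nu\in\mathbb Z+(A+1)/2$ and
\[
\gamma_\nu=\psi_\nu+(-1)^S\psi^*_{-\nu},\qquad
\gamma_\nu\gamma_{\nu'}+\gamma_{\nu'}\gamma_\nu=2(-1)^S\delta_{\nu+\nu',0}.
\]
The operator $\gamma_\nu$ raises the weight by $\nu$. Its transpose in this
basis is $(-1)^S\gamma_{-\nu}$.

For $u=|c,\lambda\rangle$ and $v=|\bar c,\mu\rangle$ let $[u|v]$ be the
coefficient of $\chi_\lambda(y)\chi_\mu(\bar y)$ in $F_{c,\bar c}$, and extend
this symbol bilinearly. Equation (\ref{Mgamma}) says that
\begin{equation}
[\gamma_\nu u\,|\,v]=[u\,|\,\gamma_{-\nu}v]
\label{rel}
\end{equation}
for all $\nu$ and all basis vectors with $c+\bar c\equiv N+1\pmod 2$.

Let $\Omega$ be the common kernel of the $\gamma_{-\nu}$, $\nu>0$. Since the
weights are bounded below, the anticommutation relations imply that
$\mathcal F$ is the tensor product of $\Omega$ and the exterior algebra on the
$\gamma_\nu$, $\nu>0$. Let $\zeta$, with $\zeta^2=1$, distinguish the two
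classes of $c$ modulo 2. The character of $\mathcal F$ is
$\prod_{\nu>0}(1+\zeta w^\nu)^2$ for even $A$, and is $w^{1/8}(1+\zeta)$ times
this product for odd $A$. So the character of $\Omega$ is $I_0+\zeta I_1$ or
$(1+\zeta)I_*$ respectively.

Relation (\ref{rel}) removes a factor $\gamma_\nu$, $\nu>0$, from either
argument of $[u|v]$ and lowers both weights by $\nu$. By induction, every
$[u|v]$ reduces to symbols with $u,v\in\Omega$ and no larger weights. The
condition $c+\bar c\equiv N$ leaves two of the four combinations of parities.
For odd $A$ there is also the operator $\gamma_0$, which is invertible,
preserves $\Omega$ and changes the parity. Then (\ref{rel}) with $\nu=0$
eliminates one of the two combinations. In every case the remaining symbols,
which I call \emph{reduced}, are counted by the series $Y$ of (\ref{count}).

The charges of the two factors of $F_{c,\bar c}$ are $A/2\pm c$, and they
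contribute $A^2/8+c^2/2$ to $E$. Thus the Taylor coefficient of $[u|v]$ of
degree $d$ in $t$ has $E=A^2/8+c^2/2+|\lambda|+d$, and similarly for $\bar E$.
The coefficients with weights at most $E,\bar E$ span
$R_2(A,\bar A;E,\bar E)$. Modulo $J$ those of the reduced symbols suffice, and
they are counted by (\ref{count}). The same series counts the standard pairs,
which are independent modulo $J$. Hence both sets are bases of the image of
$R_2(A,\bar A;E,\bar E)$ in $R/J$.

Now expand a nonstandard pair $XX'$ in standard pairs and apply $\phi_L$. By
(\ref{indep}) the largest leading monomial that occurs is that of
$\phi_L(XX')$. Therefore, modulo $J$,
\begin{equation}
XX'\equiv\pm(\text{sorted form of }XX')+\dots,
\label{straight}
\end{equation}
where the dots stand for a combination of standard pairs with smaller leading
monomials, the same charges and no larger weights.

To pass to degree $k$, fix $R_k(A,\bar A;E,\bar E)$ and one $L$ which is large
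enough for all its monomials. Applying (\ref{straight}) to two factors of a
monomial does not lead out of this space. By induction on the leading
monomial, it suffices to show that repeated sorting of pairs makes any
monomial standard.

Let $f_j(x)$ be the number of entries $\ge x$ in the chain of the $j$th
factor, where $x$ runs over a fixed finite range containing all entries.
Sorting a pair replaces $f,f'$ by $\lceil(f+f')/2\rceil$ and
$\lfloor(f+f')/2\rfloor$. So a pair is standard exactly when $0\le f-f'\le1$
everywhere, in one of the two orders. If $|f-f'|\ge2$ somewhere, sorting
lowers $\sum_j\sum_xf_j(x)^2$. For any other nonstandard pair it preserves
this sum and raises $\sum_j(\sum_xf_j(x))^2$. Hence the process stops. At that
point the factors can be ordered so that $f_1\ge\dots\ge f_k\ge f_1-1$. Then
$f_j=\lceil(f_1+\dots+f_k+1-j)/k\rceil$, which means that the monomial is
standard. This proves (c).

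If two elements of $R$ lie outside $J$, then by (c) and (\ref{indep}) their
images under $\phi_L$ are nonzero for large $L$. So their product lies outside
$J$, and $J$ is prime.

On the right side of (\ref{straight}) the lower indices of every pair are
$\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. They lie between the lower
indices of $X$ and $X'$. So a polynomial in the generators with $n\in\Sigma$
is reduced to standard monomials by quadratic relations among these same
generators. If it belongs to $J$, the result is zero. The symmetry
(\ref{transp}) interchanges $n$ and $s$, so (d) will follow from (b). The same
symmetry shows that
\begin{equation}
\parbox{0.85\textwidth}{\it modulo $J$, a product of Taylor coefficients from
the rows $s$ and $s'$ is a combination of products from the rows
$\lceil(s+s')/2\rceil$ and $\lfloor(s+s')/2\rfloor$.}
\label{rows}
\end{equation}

It remains to connect $J$ with the ALH. Let $\mathcal R$ be the ring obtained
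from the domain $R/J$ by inverting all $\tau_n$. Regular tables are the same
thing as homomorphisms $\mathcal R\to\mathbb C$. I will show that
\begin{equation}
\mathcal R=\mathbb C\Big[\tau_0,\ \frac1{\tau_0},\ \tau_1,\ \frac1{\tau_1},\
q_n,\ r_n,\ \frac1{1-q_nr_n},\ \partial_k\ln\tau_0,\ \bar\partial_k\ln\tau_0\Big],
\label{free}
\end{equation}
where $n\in\mathbb Z$, $k\ge1$, and where
$\tau_0,\tau_1,q_n,r_n,\partial_k\ln\tau_0,\bar\partial_k\ln\tau_0$ are
algebraically independent.

Let $\mathcal A\subset\mathcal R$ be generated by all $q_n$, $r_n$, $1/p_n$.
Dividing (\ref{six1})--(\ref{six3}) by $\hat\tau_n\tau_n$ gives (\ref{alh}),
together with
\[
\frac{\hat\tau_{n+1}/\hat\tau_n}{\tau_{n+1}/\tau_n}=\frac{1-\hat q_nr_n}{p_n},
\]
and the conjugate equations hold as well. So $q_n,r_n$ solve the ALH, and by
section \ref{sec-ALH} the ring $\mathcal A$ is closed under all derivations.
Taking the logarithm of the last formula and arguing by induction on $k$, one
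finds that $\partial_k\ln(\tau_{n+1}/\tau_n)\in\mathcal A$. The same holds for
$\bar\partial_k$.

It follows that, for either meaning of the asterisk,
\[
\frac{\tau_{n+1}^*\tau_{n-1}}{\tau_n^*\tau_n}
=p_n\,\frac{(\tau_{n+1}/\tau_n)^*}{\tau_{n+1}/\tau_n}\in\mathcal A[[\delta,\eta]].
\]
Divide (\ref{fay1}) by $\tau_n^*\tau_n$ and take the logarithm. The result is
\[
\big(e^{\partial(\delta)}-1\big)\big(e^{\partial(\eta)}-1\big)\ln\tau_n
\in\mathcal A[[\delta,\eta]],
\]
and induction on $j+k$ gives $\partial_j\partial_k\ln\tau_n\in\mathcal A$. In
the same way (\ref{fay2}) gives
$\partial_j\bar\partial_k\ln\tau_n\in\mathcal A$, and (\ref{conj}) gives
$\bar\partial_j\bar\partial_k\ln\tau_n\in\mathcal A$.

Thus the right side of (\ref{free}) is closed under the derivations. Since
$p_n=\tau_{n+1}\tau_{n-1}/(\tau_n)^2$, it contains all $\tau_n$, $1/\tau_n$,
$\sigma_n$, $\rho_n$, and hence all Taylor coefficients from the rows
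$|s|\le1$. For a coefficient $X$ from a row with $|s|\ge2$, statement
(\ref{rows}) expresses $X\tau_0$ through rows with smaller $|s|$. By induction
the elements listed in (\ref{free}) generate $\mathcal R$.

Suppose that they satisfy a polynomial relation, involving only sites
$|n|<L$. Clearing denominators gives an element of $J$. It vanishes on the
table (\ref{toep}) shifted by $L$ and on all its gauge transforms. At the
origin $T_m^0$ contains only the $h_j$ with $|j|<m$. Up to sign and to terms
containing only these $h_j$, the determinants $T_m^{1}$ and $T_m^{-1}$ are
$h_mT_{m-1}^0$ and $h_{-m}T_{m-1}^0$. Start with $h_0=1$ and choose
$h_{\pm1},h_{\pm2},\dots$ in turn. This gives the $q_m,r_m$, $m\ge1$,
arbitrary values with $p_m\ne0$. The process continues at each step because
$T_{m+1}^0T_{m-1}^0=p_m(T_m^0)^2\ne0$. After the shift, (\ref{gauge}) gives
arbitrary nonzero values to $\tau_0,\tau_1$ and arbitrary values to
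$\partial_k\ln\tau_0$, $\bar\partial_k\ln\tau_0$. So the relation is trivial,
and (\ref{free}) is proved.

By (\ref{free}), there is exactly one regular table for each choice of the
values at the origin of $q_n$, $r_n$ (with $p_n\ne0$), of
$\tau_0,\tau_1\ne0$, and of the first derivatives of $\ln\tau_0$. The last two
groups of data are precisely the freedom (\ref{gauge}). Since a solution of
the ALH is determined by its initial values, this proves (a). Finally, $R/J$
is embedded in $\mathcal R$, and a nonzero element of the ring (\ref{free}) is
nonzero for some choice of these data. This proves (b) and completes the proof
of the theorem.

The normalization of the regular tables agrees with that of \cite{V1}. By the
formulae above for $p_n$ and $\tau_{n+1}/\tau_n$, two solutions of the six
equations with the same $q_n,r_n$ differ by a factor $C^nf(t,\bar t)$. For a
regular table the second derivatives of $\ln\tau_n$ lie in $\mathcal A$, and
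they vanish at $q=r=0$, as the table $\tau_n^s=\delta_{s,0}$ shows. So under
the conditions $q_n,r_n\to0$, $\tau_n\to\mathrm{const}$ of \cite{V1},
understood for each Taylor coefficient, $\ln f$ is linear and the factor is a
gauge transformation.

\section{Hirota's polynomials of the ALH.} \label{sec-H}

Let $D_k,\bar D_k$ be Hirota's operators in $t_k,\bar t_k$, and write
$\chi_\lambda(D)$ for $\chi_\lambda(D_1,D_2/2,D_3/3,\dots)$. The symbols of
the previous section are
\[
[u|v]=\chi_\lambda(D)\,\chi_\mu(\bar D)\;\tilde\tau_n^s\cdot\tilde\tau_{N-n}^{S-s},
\qquad u=|c,\lambda\rangle,\quad v=|\bar c,\mu\rangle .
\]
Every Hirota expression is a linear combination of them. Returning from
$\tilde\tau$ to $\tau$ only divides the generating function $F$ by
$e^{\theta(t,\bar t)+\theta(y,\bar y)}$, and does not affect equations without
$\bar D$.

The ideal $J$ is homogeneous in $N$ and $S$. For fixed $N,S$, every symbol was
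brought to reduced ones by (\ref{rel}) alone, and the reduced symbols were
shown to be independent. This gives the classification:

\medskip\noindent
{\it A Hirota equation holds for all solutions of the ALH if and only if it is
a linear combination of the equations (\ref{rel}). The Hirota expressions
which remain independent are counted by the series $Y$ of (\ref{count}).}
\medskip

Each of the equations (\ref{rel}) has at most four terms, with coefficients
$\pm1$. For example, take $N=2n$, $S=0$, $\nu=\frac12$,
$u=|0,\emptyset\rangle$ and $v=|1,\emptyset\rangle$. Then
$\gamma_{1/2}u=|1,\emptyset\rangle+|{-1},\emptyset\rangle$ and
$\gamma_{-1/2}v=|0,\emptyset\rangle$, and (\ref{rel}) is
$\tau_{n+1}\tau_{n-1}+\sigma_n\rho_n=(\tau_n)^2$. The series $I_0,I_1,I_*$
are, up to powers of $w$, the three characters of the Ising model.

The answer is especially simple for a single function $\tau=\tau_n$ and the
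positive flows, the case which led to the KP equation in \cite{V1}. Here
$N=2n$, $S=0$ and $v=|0,\emptyset\rangle$, so (\ref{rel}) gives
$[\gamma_\nu u|v]=0$ for $\nu>0$. For a partition with Frobenius coordinates
$\lambda=(i_1,\dots,i_d\,|\,j_1,\dots,j_d)$ one has
\[
|0,\lambda\rangle=\pm\prod_{l=1}^d\psi_{i_l+1/2}\,\psi^*_{-j_l-1/2}\,|0,\emptyset\rangle .
\]
Modulo the images of the $\gamma_\nu$, $\nu>0$, each $\psi^*_{-\nu}$ can be
replaced by $-\psi_\nu$. The products of distinct $\psi_\nu$, $\nu>0$, applied
to $|0,\emptyset\rangle$ form a basis of the quotient, which is isomorphic to
$\Omega$. Hence
\[
\chi_\lambda(D)\,\tau\cdot\tau=0\qquad
\text{if some $i_l$ equals some $j_{l'}$}.
\]
For the other partitions, $\chi_\lambda(D)\,\tau\cdot\tau$ depends, up to
sign, only on the set $\{i_1,\dots,i_d,j_1,\dots,j_d\}$. There are no further
linear relations.

The partition $(2,2)=(1,0\,|\,1,0)$ gives the KP equation,
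\[
\big(D_1^4+3D_2^2-4D_1D_3\big)\,\tau\cdot\tau=0 .
\]
The partition $(3,2,1)=(2,0\,|\,2,0)$ gives
\begin{equation}
\big(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\big)\,\tau\cdot\tau=0,
\label{bkp}
\end{equation}
which has the form of the bilinear BKP equation \cite{JM}. It does not follow
from the KP hierarchy: for the KP tau-function $\chi_{(2,1)}=t_1^3/3-t_3$ its
left side equals $-80-20+10=-90$.

\section{Conclusion.}

The six equations of \cite{V1} have been replaced by the single equation
(\ref{M}), which contains the flows of both signs and needs no boundary
conditions. The main gain is completeness. Any polynomial
differential-difference equation with constant coefficients which holds for
all tau-functions of the ALH lies in the ideal generated by the coefficients
of (\ref{M}). Whether a given equation holds can be decided by finitely many
steps (\ref{straight}).

This also bears on the `universality' of the ALH suggested in \cite{V1}. The
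theorem describes all polynomial equations which the tau-functions satisfy
without additional constraints. Equation (\ref{bkp}) shows that the reduction
$\{\tau_n,\sigma_n,\rho_n\}\to\{\tau\}$ does not produce all KP tau-functions,
even as limits of Taylor coefficients. Embeddings which use additional
constraints or other changes of variables are not covered, nor are the matrix
versions of the ALH.

\end{document}
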